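\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,fullpage,titlesec}

\def\bC{{\bf C}}
\def\cB{{\cal B}}

\theoremstyle{plain}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thm1}{Theorem 1}
\newtheorem*{thm2}{Theorem 2}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\titleformat{\section}{\normalfont\bfseries}{\S\thesection.}{1em}{}

\begin{document}

\centerline{\bf A Short Proof of Semi-parabolic Implosion in Complex Dimension 2}
\bigskip

\setcounter{section}{-1}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\section{Introduction}

In one complex variable, the standard example of a Julia set which fails to move continuously comes from the family $f_\epsilon(z)=z+z^2+\epsilon^2$. The double fixed point of $f_0$ splits into the pair $\pm i\epsilon$, and an orbit which used to converge to $0$ may now slip between these two points and escape.

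\begin{theorem*}[{[D, L]}]
Neither the Julia set nor the filled Julia set of $f_\epsilon$ depends continuously on $\epsilon$ at $\epsilon=0$.
\end{theorem*}

Bedford, Smillie and Ueda [BSU] carried this over to two variables. Our purpose is to give a short proof of their theorem and of the limit theorem on which it rests.

Let $F_\epsilon$ be a holomorphic family of automorphisms of a complex surface $M$, and let $O$ be a fixed point of $F=F_0$. We use local coordinates $(x,y)$, which may depend holomorphically on $\epsilon$ and are centered at $O$ when $\epsilon=0$. Give $x$ and $\epsilon$ weight 1 and $y$ weight 2, and write $O_k$ for a convergent series in which all monomials have weight at least $k$. We assume that
\begin{equation}\label{family}
F_\epsilon(x,y)=\bigl(x+x^2+\epsilon^2+O_3,\ by+Q(x,\epsilon)+O_3\bigr),\qquad 0<|b|<1,
\end{equation}
where $Q$ is a quadratic form. The hypothesis in [BSU, \S3] is that $F=(x+x^2+\cdots,by+\cdots)$ and that $F_\epsilon$ has fixed points $(\pm i\epsilon,0)+O(\epsilon^2)$. Substituting these points into the Taylor series of $F_\epsilon$ gives \eqref{family}.

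We speak of a {\it H\'enon family} if moreover $M=\bC^2$ and, up to a conjugacy holomorphic in $\epsilon$, $F_\epsilon$ is a composition of maps $(z,w)\mapsto(w,P(w)-\delta z)$ of fixed degrees $\ge2$ with coefficients holomorphic in $\epsilon$. In that case $K^+$ and $K^-$ denote the sets of points with bounded forward and backward orbits, $J^\pm=\partial K^\pm$, $K=K^+\cap K^-$ and $J=J^+\cap J^-$. For any automorphism, $J^*$ is the closure of the set of saddle periodic points; for H\'enon maps $J^*\subset J$.

A point belongs to $\liminf X_j$ (resp.\ $\limsup X_j$) if each of its neighborhoods meets all but finitely many (resp.\ infinitely many) of the sets $X_j$. The closed set $X(F_\epsilon)$ is continuous at $\epsilon=0$ if both limits equal $X(F)$ along every sequence $\epsilon_j\to0$. This is Hausdorff continuity after adding a point at infinity.

\begin{thmA}[{[BSU]}]
In a H\'enon family satisfying \eqref{family}, each of the sets $J^*$, $J$, $J^+$, $K$, $K^+$ is discontinuous at $\epsilon=0$, while $J^-$ and $K^-$ vary continuously.
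\end{thmA}

As in one variable, the discontinuity is detected by limits of high iterates. Let $\cB$ be the open set on which $F^n\to O$ locally uniformly, and let $\Sigma=\{p\ne O:F^{-n}p\to O\}$. Ueda [U1,2] constructed Fatou coordinates $\varphi^\iota:\cB\to\bC$ and $\varphi^o:\Sigma\to\bC$, the second of which is bijective. With $\psi=(\varphi^o)^{-1}$, the transition maps are
$$T_\alpha:\cB\to\Sigma,\qquad T_\alpha(p)=\psi(\varphi^\iota(p)+\alpha),\qquad\alpha\in\bC.$$
We call $(\epsilon_j,n_j)$ an {\it $\alpha$-sequence} if the integers $n_j$ tend to $+\infty$ and $n_j-\pi/\epsilon_j+\kappa\to\alpha$. The constant $\kappa$ is read off from the Taylor series in \eqref{kappa}. It is zero for families in the normal form (3.1) of [BSU], so for these our definition agrees with theirs. The following is the two-dimensional form of Lavaurs' theorem, [BSU, Theorem 3.9].

\begin{theorem*}[2.3]
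Along an $\alpha$-sequence, $F_{\epsilon_j}^{n_j}\to T_\alpha$ locally uniformly on $\cB$.
\end{theorem*}

To prove it we write down in advance where the orbit will be. For each time $k$ we give an explicit affine bidisk, centered near $(-\frac\pi n\cot\frac{k\pi}n,0)$. One Taylor expansion shows that $F_\epsilon$, read from one bidisk to the next, keeps the second coordinate bounded and translates the first, up to a summable error. Adding the translations gives the theorem.

Theorem A then comes from the following statement, which we obtain by applying Liouville's theorem once on $\Sigma$ and once on a fiber of $\varphi^\iota$.

\begin{theorem*}[3.2]
For a H\'enon family there are nonempty sets $S,E\subset\bC$ and points $p_\zeta\in\cB\cap K(F)$, $\zeta\in\bC$, such that along every $\alpha$-sequence:
\begin{enumerate}
\item[(i)] if $\zeta+\alpha\in S$, then $p_\zeta\in\liminf J^*(F_{\epsilon_j})$;
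\item[(ii)] if $\zeta+\alpha\in E$, then $p_\zeta\notin\limsup K^+(F_{\epsilon_j})$.
\end{enumerate}
\end{theorem*}

\noindent{\bf Proof of Theorem A.} Take any $\alpha$-sequence, for instance $n_j=j$ and $\epsilon_j=\pi/j$, with $\alpha=\kappa$. A point as in (i) belongs to the lower limits of $J^*\subset J\subset J^+$. It does not belong to $J^+(F)$, because $\cB$ is an open subset of $K^+(F)$. So these three sets are discontinuous. A point as in (ii) belongs to $K(F)$ and $K^+(F)$ but to neither upper limit, so these two sets are discontinuous as well. The assertion about $J^-$ and $K^-$ is Proposition 3.3. \qed

\medskip
If we fix $\zeta$ and use two values of $\alpha$, we find in the same way that every set lying between $J^*$ and $K^+$ is discontinuous.

Theorem 2.3 also gives the two bounds of [BSU] on the limit sets. Put $h_\alpha=\varphi^\iota\circ\psi+\alpha$ on $\Omega=\psi^{-1}(\cB)$. Let $J^*(F,T_\alpha)$ be the closure of the image under $\psi$ of the repelling periodic points of $h_\alpha$. Let $K^+(F,T_\alpha)$ be what remains of $K^+(F)$ after we remove every point $p$ for which some iterate $T_\alpha^\ell(p)$ is defined and lies outside $K^+(F)$.

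\begin{thm1}[{[BSU]}]
Along an $\alpha$-sequence, $J^*(F,T_\alpha)\subset\liminf J^*(F_{\epsilon_j})$.
\end{thm1}

\begin{thm2}[{[BSU]}]
Along an $\alpha$-sequence in a H\'enon family, $\cB\cap\limsup K^+(F_{\epsilon_j})\subset K^+(F,T_\alpha)$.
\end{thm2}

Let us compare this with earlier work. The proof in [BSU] straightens the strong stable manifolds of the two fixed points, locates orbits in slit domains, and shows that incoming and outgoing ``almost Fatou'' coordinates converge, the latter on a family of center manifolds. It then studies the boundary behavior of $h_\alpha$. None of these steps is needed here. Related transit theorems are proved in [DL, ABDPR, B, ALR, AB2]; the most recent ones, [ALR] and [AB2], also proceed through approximate Fatou coordinates.

Several ingredients are borrowed. The cotangent model is classical [L, D, S], and the first coordinate on our bidisks is, to the order that matters, the affine approximation to the almost Fatou coordinate of [BSU]. Rescaled charts along a pseudo-orbit are a standard device in shadowing arguments. The division of an orbit into entrance, passage and exit is found in [ABDPR]. The expression of the phase as an average with weight $2\sin^2$ appears, in one variable, in the work of Astorg and Bianchi [AB2]. In [AB1] they use the Green currents and Pesin theory to intersect $\Sigma$ with the fibers of $\varphi^\iota$; together with Theorem~1, this gives another way to see that $J^*$ jumps for every $\alpha$. Our deductions of Theorems 1 and 2 and of Proposition 3.3 are essentially those of [BSU].

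We quote without proof Ueda's description of the unperturbed map (Theorem 1.1) and three general facts about H\'enon maps (\S3). All of these are background in [BSU] too, and none of them concerns orbits passing between the fixed points.

\section{Fatou coordinates and the local form of the family.}

Here is what we need from [U1,2]; it is summarized in [BSU, \S1]. Logarithms are principal, and $(x_m,y_m)$ denotes the coordinates of $F^mp$ when this point is near $O$.

\begin{theorem}[Ueda]
There are coordinates at $O$, and $q\in\bC$, such that
\begin{equation}\label{ueda}
F(x,y)=\bigl(x+x^2+(q+1)x^3+O(x^4),\ by+O(|xy|+|x|^3)\bigr)
\end{equation}
and such that the following limits exist:
\begin{align*}
\varphi^\iota(p)&=\lim_{m\to\infty}\Bigl(-\frac1{x_m}-q\log(-x_m)-m\Bigr),&&p\in\cB,\\
\varphi^o(p)&=\lim_{m\to\infty}\Bigl(-\frac1{x_{-m}}-q\log x_{-m}+m\Bigr),&&p\in\Sigma.
\end{align*}
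The function $\varphi^\iota$ is the first component of a biholomorphism $\cB\to\bC^2$. The function $\varphi^o:\Sigma\to\bC$ is a bijection, and its inverse $\psi:\bC\to M$ is holomorphic.
\end{theorem}

We make two changes of coordinates in \eqref{family}. The first, independent of $\epsilon$, puts $F$ in the form \eqref{ueda}. It preserves $DF(O)$ and the coefficient of $x^2$ in the first component, so it is of the type $(x+\gamma x^2+O_3,\ \delta y+\gamma'x^2+O_3)$. Such a change preserves the weight filtration and the form \eqref{family}. We now have $Q(x,0)=0$.

The second change replaces $y$ by $y-Q(x,\epsilon)/(1-b)$. This removes $Q$ from \eqref{family}, and it is the identity when $\epsilon=0$. Collecting the terms of weight 3 in the first component, we arrive at
\begin{equation}\label{form}
F_\epsilon(x,y)=\Bigl(x+(x^2+\epsilon^2)\bigl(1+(q+1)x\bigr)+\epsilon R(x,\epsilon)+y\,O_1+O_4,\ \ by+O_3\Bigr),
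\end{equation}
where $R$ is a quadratic form. We keep these coordinates from now on and set
\begin{equation}\label{kappa}
\kappa=\int_0^\pi R(-\cos t,\sin t)\,dt=\frac\pi2\bigl(R(1,0)+R(0,1)\bigr).
\end{equation}

\noindent{\bf Remark.} The normal form (3.1) of [BSU] is
$$\bigl(x+(x^2+\epsilon^2)\alpha_\epsilon(x,y),\ b_\epsilon(x)y+(x^2+\epsilon^2)\beta_\epsilon(x,y)\bigr),\qquad \alpha_\epsilon=1+{\rm const}\cdot x+O_2.$$
It satisfies $F_\epsilon-F_{-\epsilon}=(O_4,O_3)$. This property survives our first change, whose first component has no linear term in $y$. It makes $Q$ even in $\epsilon$, so it survives the second change too. Thus $\epsilon R$ is even in $\epsilon$, which means that $R$ is a multiple of $x\epsilon$, and $\kappa=0$.

\section{Moving bidisks: convergence to the transition map.}

For integers $0<k<n$ put
$$\theta=\frac\pi n,\qquad s_k=\frac\theta{\sin k\theta},\qquad c_k=-\theta\cot k\theta .$$
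These are real numbers, and
\begin{equation}\label{trig}
(c_k,\theta)=s_k(-\cos k\theta,\sin k\theta),\qquad 0<s_k\le\frac\pi{2\min(k,n-k)}.
\end{equation}
We define affine maps, depending on $n$, by
$$A_k(u,v)=\bigl(c_k+s_k^2(u+q\log s_k),\ s_k^{5/2}v\bigr).$$
Our bidisks are the images under $A_k$ of $\Delta_L=\{|u|\le L,\ |v|\le1\}$. Given $\epsilon$, we set
$$a=n-\frac\pi\epsilon,\qquad \rho(t)=\frac{2a}\pi\sin^2t+R(-\cos t,\sin t),\qquad\hbox{so that}\quad\int_0^\pi\rho(t)\,dt=a+\kappa.$$

\begin{lemma}
For every $L$ there are $m_0$ and $C$ with the following property. If $m_0\le k<n-m_0$, $|a|\le L$ and $(u,v)\in\Delta_L$, then $F_\epsilon A_k(u,v)=A_{k+1}(u',v')$, where
$$|u'-u-\theta\rho(k\theta)|\le Cs_k^{3/2},\qquad |v'|\le1.$$
\end{lemma}

\begin{proof}
Write $s,c,\rho$ for $s_k,c_k,\rho(k\theta)$. By \eqref{trig} we have $c^2+\theta^2=s^2$, and $s$ is as small as we wish if $m_0$ is large. Implied constants will depend only on $L$ and the family, and $\equiv$ will mean equality up to $O(s^{7/2})$.

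Put $U=u+q\log s=O(|\log s|)$. Then $(x,y)=A_k(u,v)=(c+s^2U,\ s^{5/2}v)$, and at this point a series $O_i$ is $O(s^i)$. From $\epsilon=\theta/(1-a\theta/\pi)$ we get $\epsilon=\theta+O(s^2)$ and $\epsilon^2\equiv\theta^2+2a\theta^3/\pi$. The terms of \eqref{form} are therefore
$$x^2+\epsilon^2\equiv s^2+2cs^2U+\frac{2a}\pi\theta^3,\qquad x(x^2+\epsilon^2)\equiv cs^2,\qquad \epsilon R(x,\epsilon)\equiv\theta R(c,\theta),\qquad y\,O_1+O_4\equiv0.$$
By \eqref{trig}, $2a\theta^3/\pi+\theta R(c,\theta)=s^2\theta\rho$. So $(x',y')=F_\epsilon(x,y)$ satisfies
\begin{equation}\label{step}
x'\equiv c+s^2(1+c)+s^2\bigl((1+2c)U+qc+\theta\rho\bigr),\qquad y'=bs^{5/2}v+O(s^3).
\end{equation}

Next we expand $A_{k+1}$. The addition formulas give
$$\frac s{s_{k+1}}=\cos\theta-c\,\frac{\sin\theta}\theta,\qquad c_{k+1}-c=s\,s_{k+1}\frac{\sin\theta}\theta .$$
Hence $s_{k+1}=s(1+c+O(s^2))$ and $c_{k+1}\equiv c+s^2(1+c)$. It follows that
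$$c_{k+1}+s_{k+1}^2(u+\theta\rho+q\log s_{k+1})\equiv c+s^2(1+c)+s^2(1+2c)(U+qc+\theta\rho),$$
and by \eqref{step} the right-hand side is $\equiv x'$. This says that $s_{k+1}^2(u'-u-\theta\rho)=O(s^{7/2})$, which is the first inequality. Finally, $v'=y'/s_{k+1}^{5/2}=bv+O(s^{1/2})$ has modulus at most 1 when $m_0$ is large.
\end{proof}

If $m$ is fixed and $n\to\infty$, then $s_m=s_{n-m}\to1/m$ and $c_m=-c_{n-m}\to-1/m$. Thus $A_m\to A^\iota_m$ and $A_{n-m}\to A^o_m$, where
$$A_m^{\iota/o}(u,v)=\Bigl(\mp\frac1m+\frac{u-q\log m}{m^2},\ \frac v{m^{5/2}}\Bigr).$$
In these limiting charts, $u$ approximates the Fatou coordinate.

\begin{lemma}
(i) If $p\in\cB$, then $(A^\iota_m)^{-1}F^mp\to(\varphi^\iota(p),0)$ as $m\to\infty$.

(ii) If $F^{-m}p=A^o_m(u_m,v_m)$ for all large $m$, with $u_m\to\zeta$ and $v_m$ bounded, then $p=\psi(\zeta)$.
\end{lemma}

\begin{proof}
(i) Since $x_m\log(-x_m)\to0$, the formula for $\varphi^\iota$ shows that $mx_m\to-1$. So $\log(-x_m)=-\log m+o(1)$, and the same formula becomes $-1/x_m=m+\varphi^\iota(p)-q\log m+o(1)$. Taking reciprocals,
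$$x_m=-\frac1m+\frac{\varphi^\iota(p)-q\log m+o(1)}{m^2}.$$
By \eqref{ueda}, the numbers $t_m=m^3|y_m|$ satisfy $t_{m+1}\le(|b|+o(1))t_m+O(1)$. They are therefore bounded, and $m^{5/2}y_m\to0$.

(ii) We have $F^{-m}p\to O$ and $mx_{-m}\to1$, so $p\in\Sigma$. Moreover $-1/x_{-m}=-m+\zeta-q\log m+o(1)$ and $\log x_{-m}=-\log m+o(1)$. Thus $\varphi^o(p)=\zeta$.
\end{proof}

\begin{theorem}
Along an $\alpha$-sequence, $F_{\epsilon_j}^{n_j}\to T_\alpha$ locally uniformly on $\cB$.
\end{theorem}

\begin{proof}
It is enough to show that $F_{\epsilon_j}^{n_j}p_j\to T_\alpha p$ whenever $p_j\to p\in\cB$. We drop the index $j$ from $\epsilon,n,a,\rho$ and write $F^k_\epsilon p_j=A_k(u_k,v_k)$. Since $a$ converges, the number
$$L=|\varphi^\iota(p)|+2+\sup_j\bigl(|a|+\pi\max|\rho|\bigr)$$
is finite. Let $m_0$ and $C$ be given by Lemma 2.1, and put
$$(u^\iota_m,v^\iota_m)=(A_m^\iota)^{-1}F^mp,\qquad \delta_m=2C\sum_{k\ge m}\Bigl(\frac\pi{2k}\Bigr)^{3/2}.$$
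By Lemma 2.2(i), every sufficiently large $m\ge m_0$ satisfies $|u_m^\iota-\varphi^\iota(p)|<1$, $|v^\iota_m|<1$ and $\delta_m<1$.

Fix such an $m$. As $j\to\infty$ we have $(u_m,v_m)\to(u^\iota_m,v^\iota_m)$. For large $j$ we apply Lemma 2.1 successively with $k=m,\dots,n-m-1$. The moduli of the translations add up to at most $\pi\max|\rho|$, and by \eqref{trig} the errors add up to at most $\delta_m$. By induction and the choice of $L$, the point $(u_k,v_k)$ stays in $\Delta_L$ up to time $n-m$, and
\begin{equation}\label{sum}
\Bigl|u_{n-m}-u_m-\sum_{k=m}^{n-m-1}\theta\rho(k\theta)\Bigr|\le\delta_m .
\end{equation}
The Riemann sum here tends to $\lim(a+\kappa)=\alpha$ as $j\to\infty$.

In particular the points $F_\epsilon^{n-m}p_j$ approach the compact set $A^o_m(\Delta_L)$, so the sequence $F^n_\epsilon p_j$ is relatively compact in $M$. Let $p'$ be the limit of a subsequence. For every large $m$ we have $F^{n-m}_\epsilon p_j\to F^{-m}p'$ along this subsequence, and \eqref{sum} gives
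$$F^{-m}p'=A^o_m(u^o_m,v^o_m),\qquad |u^o_m-u^\iota_m-\alpha|\le\delta_m,\qquad|v^o_m|\le1 .$$
Now let $m\to\infty$. Then $u^o_m\to\varphi^\iota(p)+\alpha$, and $p'=T_\alpha p$ by Lemma 2.2(ii).
\end{proof}

\section{Limits of Julia sets.}

In this section, except in the proof of Theorem 1, $F_\epsilon$ is a H\'enon family of degree $d$. Its Green functions are $G^\pm_\epsilon=\lim d^{-n}\log^+\|F_\epsilon^{\pm n}\|$, and we write $G^\pm=G_0^\pm$. We use the following general facts.

\begin{enumerate}
\item[(a)] [BS1] $G^\pm_\epsilon(p)$ is nonnegative, continuous in $(\epsilon,p)$ and plurisubharmonic in $p$. It vanishes exactly on $K^\pm(F_\epsilon)$, is pluriharmonic off $J^\pm(F_\epsilon)$, and satisfies $G_\epsilon^\pm\circ F_\epsilon^{\pm1}=d\cdot G_\epsilon^\pm$. The function $\max(G^+,G^-)$ tends to infinity at infinity.
\item[(b)] [BS3, BLS] The support of the measure $\mu_\epsilon=dd^cG_\epsilon^+\wedge dd^cG_\epsilon^-$ is $J^*(F_\epsilon)$.
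\item[(c)] [FM] If the Jacobian has modulus less than 1, then $K^-$ has no interior, so $K^-=J^-$.
\end{enumerate}

Recall that for continuous plurisubharmonic functions $g$ and $G$, the positive measure $dd^cg\wedge dd^cG$ acts on a test function $\chi$ by $\int G\,dd^c\chi\wedge dd^cg$. It depends continuously on $g$ and $G$ under locally uniform convergence [BT].

\begin{lemma}
If $\gamma:\bC\to K^\mp(F)$ is holomorphic and nonconstant, then the subharmonic function $G^\pm\circ\gamma$ is not harmonic.
\end{lemma}

\begin{proof}
A nonnegative harmonic function on $\bC$ is constant. Since $G^\mp\circ\gamma=0$, both Green functions would be bounded on the image of $\gamma$. By (a), $\gamma$ would be bounded, hence constant.
\end{proof}

\begin{theorem}
There are nonempty sets $S,E\subset\bC$ and points $p_\zeta\in\cB\cap K(F)$, $\zeta\in\bC$, such that along every $\alpha$-sequence:
\begin{enumerate}
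\item[(i)] if $\zeta+\alpha\in S$, then $p_\zeta\in\liminf J^*(F_{\epsilon_j})$;
\item[(ii)] if $\zeta+\alpha\in E$, then $p_\zeta\notin\limsup K^+(F_{\epsilon_j})$.
\end{enumerate}
\end{theorem}

\begin{proof}
Since $\Sigma\subset K^-(F)$, Lemma 3.1 shows that $g=G^+\circ\psi$ is not harmonic. So the sets $S={\rm supp}\,dd^cg$ and $E=\{g>0\}$ are nonempty.

By Theorem 1.1 we may identify $\cB$ with $\bC^2$, using coordinates $(\zeta,\omega)$ with $\zeta=\varphi^\iota$. Since $\cB\subset K^+(F)$, Lemma 3.1 also shows that for each $\zeta$ the measure $\nu_\zeta=dd^c_\omega G^-(\zeta,\omega)$ is nonzero. Choose $p_\zeta=(\zeta,\omega)$ with $\omega$ in its support. Then $G^-$ is not pluriharmonic near $p_\zeta$, so $p_\zeta\in K(F)$.

By (a) and Theorem 2.3,
\begin{equation}\label{green}
d^{n_j}G^+_{\epsilon_j}=G^+_{\epsilon_j}\circ F_{\epsilon_j}^{n_j}\ \longrightarrow\ G^+\circ T_\alpha=g(\zeta+\alpha)
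\end{equation}
locally uniformly on $\cB$. If $\zeta+\alpha\in E$, then for large $j$ the function $G^+_{\epsilon_j}$ is positive on a fixed neighborhood of $p_\zeta$. This proves (ii).

Now let $\zeta_0+\alpha\in S$, and let $\chi\ge0$ be a test function on $\cB$ with $\chi(p_{\zeta_0})>0$. From \eqref{green} and Fubini's theorem,
$$d^{n_j}\int\chi\,d\mu_{\epsilon_j}\ \longrightarrow\ \int G^-\,dd^c\chi\wedge dd^cg(\zeta+\alpha)=\int_\bC\Bigl(\int_\bC\chi(\zeta,\cdot)\,d\nu_\zeta\Bigr)\,dd^cg(\zeta+\alpha).$$
The inner integral is nonnegative, and it is positive at $\zeta_0$. It equals $\int G^-dd^c_\omega\chi$, so it is continuous in $\zeta$. The limit is therefore positive. By (b), $J^*(F_{\epsilon_j})$ meets the support of $\chi$ for all large $j$. Since this support may be arbitrarily small, (i) follows.
\end{proof}

\begin{proposition}
The sets $J^-(F_\epsilon)$ and $K^-(F_\epsilon)$ coincide and vary continuously wherever the Jacobian has modulus less than 1, in particular near $\epsilon=0$.
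\end{proposition}

\begin{proof}
They coincide by (c). Let $\epsilon_j\to\epsilon$. The continuity of the Green function gives $\limsup K^-(F_{\epsilon_j})\subset K^-(F_\epsilon)$. Suppose that a ball centered at $p\in K^-(F_\epsilon)$ misses $K^-(F_{\epsilon_j})$ for infinitely many $j$. On this ball $G^-_\epsilon$ is a locally uniform limit of pluriharmonic functions, and it attains its minimum $0$ at $p$. So it vanishes on the whole ball, contrary to (c).
\end{proof}

This completes the proof of Theorem A. We turn to the two bounds on the limit sets.

\medskip\noindent{\it Proof of Theorem 1.} Let $\zeta$ be a periodic point of $h_\alpha$ with period $\ell$ and multiplier $\lambda$, $|\lambda|>1$. The map $T_\alpha^\ell=\psi\circ h_\alpha^{\ell-1}\circ(\varphi^\iota+\alpha)$ is defined near $p=\psi(\zeta)$ and fixes $p$, with eigenvalues $\lambda$ and $0$. By Theorem 2.3, $F_{\epsilon_j}^{\ell n_j}\to T^\ell_\alpha$ uniformly near $p$, and so do the derivatives. Since $1$ is not an eigenvalue, for large $j$ these maps have fixed points $p_j\to p$, whose eigenvalues tend to $\lambda$ and $0$. Hence $p$ belongs to the closed set $\liminf J^*(F_{\epsilon_j})$. \qed

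\medskip\noindent{\it Proof of Theorem 2.} Suppose that $T^\ell_\alpha(p)$ is defined and lies outside $K^+(F)$. Near $p$ the functions $d^{\ell n_j}G^+_{\epsilon_j}=G^+_{\epsilon_j}\circ F^{\ell n_j}_{\epsilon_j}$ converge uniformly to $G^+\circ T^\ell_\alpha>0$. So a fixed neighborhood of $p$ misses $K^+(F_{\epsilon_j})$ for large $j$. \qed

\bigskip\noindent{\bf Remark on the use of (b).} This is the deepest of the three facts, and Theorem A needs it only for $J^*$. For $J$ and $J^+$ the inclusion ${\rm supp}\,\mu_\epsilon\subset J(F_\epsilon)$, which follows from (a), is enough. If one is content with a single value of $\alpha$, then (b) can be avoided altogether by the following variant of the argument in [BSU, Theorems 1.5 and 4.4]. By Theorem 1 it suffices to find $\zeta\in\Omega$ with $|h_0'(\zeta)|>1$, since this is a repelling fixed point of $h_\alpha$ for $\alpha=\zeta-h_0(\zeta)$.

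By [U2], $\Sigma$ contains a graph over a disk $|x-r|<r$, tending to $O$ as $x\to0$, on which $\varphi^o=-1/x-q\log x+O(1)$. In the variable $z=-1/x$, the first component of \eqref{ueda} is $z+1+O(1/z)$. So for small $\eta$ and large $N$, the set $\{|\arg(z-N)|<3\pi/4,\ |y|<\eta\}$ is forward invariant and lies in $\cB$. It contains the part of the graph over a $z$-disk of any given radius centered far enough out on the ray $\arg z=2\pi/3$. There $\varphi^o=z+{\rm const}+O(1)$, with a bound independent of the radius. By Rouch\'e's theorem, some component $\Omega_0$ of $\Omega$ contains a segment $[\zeta_0,\zeta_0+1]$.

Since $h_0(\zeta_0+1)=h_0(\zeta_0)+1$, the mean of $h_0'$ on this segment is 1. If we had $|h_0'|\le1$ everywhere, then $h_0$ would be a translation on $\Omega_0$. As $\zeta\in\Omega_0$ tends to a point of $\partial\Omega_0$, the point $\psi(\zeta)$ leaves every compact subset of $\cB\cong\bC^2$, so its second coordinate $\omega(\psi(\zeta))$ would tend to infinity. By Rad\'o's theorem, $1/(\omega\circ\psi)$, extended by zero off $\Omega_0$, would be a nonzero meromorphic function on $\bC$. This is impossible, because it would vanish on the nonempty open set $E$.

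\bigskip
\centerline{\bf References}
\medskip

\begin{enumerate}
\item[{[AB1]}] M. Astorg and F. Bianchi, Horn maps of semi-parabolic H\'enon maps. Math.\ Ann.\ 392 (2025), 837--860.

\item[{[AB2]}] M. Astorg and F. Bianchi, Non-autonomous parabolic implosion. arXiv:2603.27686.

\item[{[ABDPR]}] M. Astorg, X. Buff, R. Dujardin, H. Peters and J. Raissy, A two-dimensional polynomial mapping with a wandering Fatou component. Ann.\ of Math.\ (2) 184 (2016), 263--313.

\item[{[ALR]}] M. Astorg, L. L\'opez-Hernanz and J. Raissy, Parabolic implosion in dimension 2. arXiv:2603.28577.

\item[{[BLS]}] E. Bedford, M. Lyubich and J. Smillie, Polynomial diffeomorphisms of $\bC^2$. IV. The measure of maximal entropy and laminar currents. Invent.\ Math.\ 112 (1993), 77--125.

\item[{[BS1]}] E. Bedford and J. Smillie, Polynomial diffeomorphisms of $\bC^2$: currents, equilibrium measure and hyperbolicity. Invent.\ Math.\ 103 (1991), 69--99.

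\item[{[BS3]}] E. Bedford and J. Smillie, Polynomial diffeomorphisms of $\bC^2$. III. Ergodicity, exponents and entropy of the equilibrium measure. Math.\ Ann.\ 294 (1992), 395--420.

\item[{[BSU]}] E. Bedford, J. Smillie and T. Ueda, Parabolic bifurcations in complex dimension 2. arXiv:1208.2577. Published as: Semi-parabolic bifurcations in complex dimension two. Comm.\ Math.\ Phys.\ 350 (2017), 1--29. Our numbering and comparisons refer to the arXiv version.

\item[{[BT]}] E. Bedford and B.A. Taylor, The Dirichlet problem for a complex Monge-Amp\`ere equation. Invent.\ Math.\ 37 (1976), 1--44.

\item[{[B]}] F. Bianchi, Parabolic implosion for endomorphisms of $\bC^2$. arXiv:1607.08104.

\item[{[D]}] A. Douady, Does a Julia set depend continuously on the polynomial? Proc.\ Sympos.\ Appl.\ Math.\ 49, Amer.\ Math.\ Soc., 1994, 91--138.

\item[{[DL]}] R. Dujardin and M. Lyubich, Stability and bifurcations for dissipative polynomial automorphisms of $\bC^2$. Invent.\ Math.\ 200 (2015), 439--511.

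\item[{[FM]}] S. Friedland and J. Milnor, Dynamical properties of plane polynomial automorphisms. Ergodic Theory Dynam.\ Systems 9 (1989), 67--99.

\item[{[L]}] P. Lavaurs, Syst\`emes dynamiques holomorphes: explosion de points p\'eriodiques paraboliques. Th\`ese, Universit\'e Paris-Sud, 1989.

\item[{[S]}] M. Shishikura, Bifurcation of parabolic fixed points. {\sl The Mandelbrot set, theme and variations}, London Math.\ Soc.\ Lecture Note Ser.\ 274, 2000, 325--363.

\item[{[U1]}] T. Ueda, Local structure of analytic transformations of two complex variables. I. J. Math.\ Kyoto Univ.\ 26 (1986), 233--261.

\item[{[U2]}] T. Ueda, Local structure of analytic transformations of two complex variables. II. J. Math.\ Kyoto Univ.\ 31 (1991), 695--711.
\end{enumerate}

\end{document}
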